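\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\II}{\mathbb I}
\newcommand{\cM}{\mathcal M}
\newcommand{\al}{{\mf a}}
\newcommand{\be}{{\mf b}}
\newcommand{\ga}{{\mf c}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}

\title{Invariant Lines and the Structure of\\ Automorphic Lie Algebras}
\author{Claude}
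\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Automorphic Lie Algebras consist of rational matrices that are equivariant under a polyhedral group. The main theorem of Knibbeler's thesis describes those defined by an irreducible representation in terms of a cochain on a root system, with values $0$ and $1$ and with a norm that does not depend on the group. It assumes that a Cartan--Weyl normal form exists. We give a short proof that does not need this assumption. The module of rational vectors is split into invariant lines by averaging, and the cochain is read off from the orders of vanishing along these lines. The same splitting yields the freeness theorem and the determinant formula of the thesis.
\end{abstract}

\section{Matrices with Polyhedral Symmetry}

\subsection{Motivation}

Imposing a finite symmetry group on a Lax pair leads to the following Lie algebras.

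\begin{Definition}[Automorphic Lie Algebra \cite{LM}]
Let a finite group $G<\Aut(\overline\CC)$ act on a complex Lie algebra $\mf g$ by automorphisms. Let $\Gamma\subset\overline\CC$ be an orbit, and $\cM_\Gamma$ the ring of functions in $\cM=\CC(\lambda)$ with no poles outside $\Gamma$. The associated \emph{Automorphic Lie Algebra} is
\[
(\mf g\otimes\cM_\Gamma)^G=\{a\in\mf g\otimes\cM_\Gamma\mid a(g\lambda)=g\cdot a(\lambda)\text{ for all }g\in G\}.
\]
\end{Definition}

Different groups often produce the same Lie algebra. The thesis \cite{K} studies this phenomenon for a simple Lie algebra $\mf g\subset\mf{gl}(V)$, where $V$ is an irreducible module of a binary polyhedral group. Its results come together in a structure theorem \cite[Theorem 5.3.3]{K}. If the Automorphic Lie Algebra has a Cartan--Weyl normal form, then it is obtained from a Chevalley basis of $\mf g$ by multiplying the root vectors by squarefree monomials in automorphic functions $\II_\al,\II_\be,\II_\ga$. The structure constants are squarefree as well, and the number of root vectors that carry a given nonconstant $\II_i$ depends only on $i$ and the root system.

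\subsection{The History of the Structure Theorem}

The proof in \cite{K} has several stages. Clebsch--Gordan decompositions and the Cohen--Macaulay property show that invariant vectors form a free module. The determinant of this module is computed and transferred to the matrices of invariants. The result is then compared with a case by case description of the fixed subalgebras of the stabilisers. The existence of the normal form is left as \cite[Conjecture 5.2.5]{K}.

Knibbeler, Lombardo and Sanders computed normal forms for the dihedral groups \cite{KLS14} and, by computer, for $\mf g=\mf{sl}(V)$ with exceptional pole orbits \cite{KLS17}. In \cite{KLSh} they describe by a two-valued $2$-cocycle any Automorphic Lie Algebra that has a Cartan subalgebra with constant spectrum. That argument again uses the Clebsch--Gordan decomposition and the determinant, and the cocycle is integrated in \cite{KLSc}. The local structure was determined in \cite{DKL}.

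The closest work to ours is \cite{K25}, where an explicit intertwiner gives normal forms for all simple $\mf g$, provided the action of $G$ extends to $\Aut(\overline\CC)$. This omits some cases of the structure theorem, such as $\mf{sl}(V)$ for the four-dimensional irreducible module of the icosahedral group.

\subsection{The Perspective of This Paper}

As in \cite{K,KLS17}, we conjugate by a matrix $P$ whose columns are invariant vectors. The simplification comes from choosing $P=UD$, with $U$ invertible over $\cM_\Gamma$ and $D$ diagonal. The conjugated Lie algebra is then already a sum of root spaces. So the normal form is constructed along the way, and the structure theorem needs no invariant theory of forms, no determinant formula and no vanishing theorem for cohomology.

Several ingredients are known. Equivariant vector bundles on affine subsets of the projective line were studied by De Concini and Fagnani \cite{DF}, and we claim no novelty for splitting them by Maschke's argument. Finding a generator by comparing its zeros with the ramification occurs in \cite{K25}. Rounding the values of roots is the usual passage from equivariant bundles to parahoric structures \cite{BS}. The count in Section \ref{sec:actions} follows that of \cite[Theorem 3.1.7]{K}, here extended to $\mf{sp}_n$. We prove all of these steps below.

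Section \ref{sec:prelim} lists the classical facts that we assume. Section \ref{sec:vectors} constructs $P$, Section \ref{sec:actions} describes the action of the stabilisers on $\mf g$, and Section \ref{sec:structure} proves the structure theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polyhedral Groups}

We refer to \cite{Klein,Cox,Spr} for the following. Let $G^\flat$ be the preimage of $G$ in $\SL_2(\CC)$. The stabiliser $G_\mu$ of $\mu\in\overline\CC$ is cyclic, of order $\nu_\mu$ say. Let $g_\mu$ be the generator whose derivative at $\mu$ is $\zeta_\mu=e^{2\pi\mathrm i/\nu_\mu}$. The orbits with $\nu_\mu>1$ are called exceptional and denoted by $\Gamma_i$, $i\in\Omega$. We fix $\mu_i\in\Gamma_i$ and write $g_i,\nu_i,\zeta_i$ for the data at $\mu_i$, and $\nu_\Gamma$ for the order of the stabilisers on $\Gamma$. For a $G$-module $W$ put
\[
\kappa(W)_i=\tfrac12\codim W^{\langle g_i\rangle}.
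\]

If $G$ is cyclic then so is $G^\flat$. Otherwise $\Omega=\{\al,\be,\ga\}$,
\begin{equation}\label{eq:presentation}
G^\flat=\langle s_\al,s_\be,s_\ga\mid s_\al^{\nu_\al}=s_\be^{\nu_\be}=s_\ga^{\nu_\ga}=s_\al s_\be s_\ga\rangle,
\end{equation}
and $G$ is one of the following groups, of which $\mathbb Y$ is simple.
\[
\begin{array}{lcccc}\hline
G&\mathbb D_N&\mathbb T&\mathbb O&\mathbb Y\\\hline
(\nu_\al,\nu_\be,\nu_\ga)&(N,2,2)&(3,3,2)&(4,3,2)&(5,3,2)\\
\text{largest irreducible degree of }G^\flat&2&3&4&6\\\hline
\end{array}
\]

\subsection{Automorphic Functions}

Choose the coordinate $\lambda$ so that $\infty\in\Gamma$. Then $\cM_\Gamma$ is a localisation of $\CC[\lambda]$, hence a principal ideal domain. The quotient map by $G$ is a rational function $\II$ whose fibres are the orbits, and we place its poles at $\Gamma$. We have $\cM^G=\CC(\II)$, $\cM_\Gamma^G=\CC[\II]$ and
\begin{equation}\label{eq:order}
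\ord_\mu q(\II)=\nu_\mu\ord_{\II(\mu)}q
\end{equation}
for every rational function $q$. Put $\II_i=\II-\II(\mu_i)$ if $\Gamma_i\ne\Gamma$, and $\II_i=1$ if $\Gamma_i=\Gamma$.

\subsection{Small Simple Lie Algebras}\label{sec:small}

We refer to \cite{FH}. The simple Lie algebras with a nontrivial module of dimension at most $6$ are $\mf{sl}_n$ for $2\le n\le6$ and $\mf{sp}_n$ for $n=4,6$. These include $\mf{so}_3$, $\mf{so}_5$ and $\mf{so}_6$. In each case $n$ is the least dimension of a nontrivial module, and $\mf{sl}_3$ has no irreducible module of dimension $4$. The inner automorphisms are the conjugations by $\SL_n(\CC)$, respectively $\Sp_n(\CC)$. They have index $2$ in $\Aut(\mf{sl}_n)$ for $n\ge3$, and in the other cases all automorphisms are inner.

Put $r'=n+1-r$. We use the symplectic form $B(v,w)=\sum_{r<r'}(v_rw_{r'}-v_{r'}w_r)$. In both types the diagonal matrices form a Cartan subalgebra $\mf h$. Its root system $\Phi$ consists of the differences $\epsilon_r-\epsilon_s$, $r\ne s$, of diagonal entries, where $\epsilon_{r'}=-\epsilon_r$ for $\mf{sp}_n$.

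\section{Invariant Vectors of Polyhedral Groups}\label{sec:vectors}

\subsection{Splitting into Invariant Lines}

Let $\tau:G^\flat\to\GL_n(\CC)$ be a representation with $\tau_{-1}=(-1)^e$, $e\in\{0,1\}$. We speak of the \emph{symplectic case} if every $\tau_g$ preserves $B$ up to a scalar. The formula
\[
(g^{-1}v)(\lambda)=(c\lambda+d)^e\,\tau_g^{-1}v(g\lambda),\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in G^\flat,
\]
defines an action on $\cM^n$ in which $-1$ acts trivially, hence an action of $G$. It preserves $M=\cM_\Gamma^n$. The factor $c\lambda+d$ is a unit of $\cM_\Gamma$, because it can only vanish at $g^{-1}\infty\in\Gamma$.

\begin{Lemma}\label{lem:split}
There are $U\in\GL_n(\cM_\Gamma)$ and $D=\diag(f_1,\dots,f_n)\in\GL_n(\cM)$ such that the columns of $P=UD$ are invariant. In the symplectic case we can take $U\in\Sp_n(\cM_\Gamma)$, with $f_rf_{r'}$ independent of $r$.
\end{Lemma}

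\begin{proof}
By a \emph{stable summand} we mean a direct summand of the $\cM_\Gamma$-module $M$ that is preserved by $G$. If $L\subset N$ are stable summands and $\pi:N\to L$ is a projection, then $|G|^{-1}\sum_g g\pi g^{-1}$ is an equivariant projection. Its kernel is a stable complement of $L$ in $N$.

Every stable summand $N\ne0$ contains an invariant $v\ne0$. Indeed, take $w\in N$ and $\mu\notin\Gamma$ with $\nu_\mu=1$ and $w(\mu)\ne0$. Take a polynomial $p$ that is $1$ at $\mu$ and $0$ on the rest of $G\mu$. Then $v=\sum_g g(pw)$ has $v(\mu)=w(\mu)$.

Write $v=fu$ where the entries of $u\in M$ are coprime. Then $\cM_\Gamma u=M\cap\cM v$ is a stable summand, and it lies in $N$ because $M/N$ is torsion free. We split it off and repeat. Starting from $N=M$, this gives a basis $u_1,\dots,u_n$ of $M$ and nonzero invariants $f_ru_r$. Put $U=(u_1,\dots,u_n)$.

In the symplectic case we have $B(gv,gw)=b_g\,g(B(v,w))$ for some units $b_g$, so the orthogonal complement of a stable submodule is stable. Suppose that $B$ is unimodular on $N$, and choose $u$ as above. Then $B(u,\cdot)$ maps $N$ onto $\cM_\Gamma$. A stable complement of its kernel has a generator $u'$ with $B(u,u')=1$, and it also contains a nonzero invariant. We repeat with the orthogonal complement of $u,u'$ in $N$, on which $B$ is again unimodular. This gives $U\in\Sp_n(\cM_\Gamma)$. The functions $f_rf_{r'}=B(f_ru_r,f_{r'}u_{r'})$, $r<r'$, all solve $h=b_g\,g(h)$, so their ratios are invariant. Rescaling the $f_{r'}$ by these ratios makes them equal.
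\end{proof}

Let $\mu\notin\Gamma$. Since $u_r(\mu)\ne0$, the integer $\ord_\mu f_r$ is the order of the invariant vector $f_ru_r$ at $\mu$. It is therefore constant along the orbit of $\mu$. Let $g\in G^\flat$ lie over $g_\mu$. Comparing the leading terms at $\mu$ in $g^{-1}(f_ru_r)=f_ru_r$ gives
\begin{equation}\label{eq:local}
U(\mu)^{-1}\tau_g\,U(\mu)=(c\mu+d)^e\diag\big(\zeta_\mu^{\ord_\mu f_1},\dots,\zeta_\mu^{\ord_\mu f_n}\big).
\end{equation}

\subsection{Generators and Their Determinant}

We next recover \cite[Theorems 3.4.7 and 3.5.4]{K}. This subsection is not used in the proof of the structure theorem.

\begin{Theorem}\label{thm:vectors}
Let $W$ be a $G$-module of dimension $n$ with character $\chi$.
\begin{enumerate}
\item $(W\otimes\cM_\Gamma)^G$ is a free $\CC[\II]$-module of rank $n$. Its space of values at $\mu\notin\Gamma$ is $W^{G_\mu}$.
\item If $\chi$ is real, the determinant of a basis has divisor $\sum_{i}\kappa(W)_i(\nu_i\Gamma_i-\nu_\Gamma\Gamma)$. For noncyclic $G$ the converse holds.
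\item If $W^G=0$, then any $\CC$-basis of the invariants with poles of order at most $\nu_\Gamma$ is a $\CC[\II]$-basis of $(W\otimes\cM_\Gamma)^G$.
\end{enumerate}
\end{Theorem}

Part 3 identifies our determinant with that of \cite{K}, which is formed from homogenised invariant vectors of degree $|G|$.

\begin{proof}
1. Apply Lemma \ref{lem:split} with $e=0$. By \eqref{eq:order} we can multiply each $f_r$ by an element of $\CC(\II)$ so that $0\le\ord_\mu f_r<\nu_\mu$ for all $\mu\notin\Gamma$. A vector $\sum q_rf_ru_r$ is invariant exactly when all $q_r\in\CC(\II)$. By \eqref{eq:order} it then lies in $M$ exactly when all $q_r\in\CC[\II]$. So the columns of $P$ form a basis. By \eqref{eq:local} their values at $\mu$ span $W^{G_\mu}$.

2. Write the eigenvalues of $g_i$ as $\zeta_i^{k_r}$ with $0\le k_r<\nu_i$, and put $a_i=\sum_r k_r/\nu_i$. By \eqref{eq:local}, $\det P=\det U\prod f_r$ has order $\nu_ia_i$ on each $\Gamma_i\ne\Gamma$, and no other zeros outside $\Gamma$. Its divisor is $G$-invariant of degree zero, so it equals $\sum_i a_i(\nu_i\Gamma_i-\nu_\Gamma\Gamma)$. If $\chi$ is real, the $2\kappa(W)_i$ nonzero exponents are permuted by $k\mapsto\nu_i-k$, and hence $a_i=\kappa(W)_i$.

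The only nonreal irreducible characters of the noncyclic groups are the two nontrivial linear characters of $\mathbb T$. A nonreal $\chi$ is thus a real character plus $m>0$ copies of one of them. Then $a_i-\kappa(W)_i=\pm m/6$ for $i=\al,\be$, and at least one of $\Gamma_\al,\Gamma_\be$ differs from $\Gamma$.

3. The functions in $\cM_\Gamma$ with poles of order at most $\nu_\Gamma$ form a space $L$ of dimension $|G|+1$. For $z\in\CC$, the kernel of $L\to\cM_\Gamma/(\II-z)$ is spanned by $\II-z$ and the target has dimension $|G|$, so the map is onto. Tensoring with $W$ and taking invariants gives $(W\otimes L)^G\cong M^G/(\II-z)M^G$. Hence a basis of $(W\otimes L)^G$ is related to the columns of $P$ by a square matrix over $\CC[\II]$ that is invertible at every $z$, and therefore invertible over $\CC[\II]$.
\end{proof}

\begin{Remark}
Cyclic groups must be excluded from the converse in part 2. For $\mathbb Z/6$, the exponents $(1,4,4)$ at one fixed point and $(5,2,2)$ at the other belong to a nonreal character with $a_i=\kappa(W)_i=3/2$.
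\end{Remark}

\section{Group Actions on the Base Lie Algebra}\label{sec:actions}

From now on $V$ is an irreducible $G^\flat$-module and $\mf g\subset\mf{gl}(V)$ is a simple Lie subalgebra preserved by $G^\flat$. Since $\dim V>1$, the group $G$ is not cyclic. By Schur's Lemma the action on $\mf g$ factors through $G$, and $\mf g^G=0$. By Section \ref{sec:small} we can identify $\mf g$ with $\mf{sl}_n$ or $\mf{sp}_n$, where $n\le\dim V\le6$.

\begin{Lemma}\label{lem:lift}
There is a representation $\tau:G^\flat\to\GL_n(\CC)$ with $\tau_{-1}=\pm1$ such that each $g$ acts on $\mf g$ by $\Ad\tau_g$. If $\mf g=\mf{sp}_n$, then $\tau_g$ preserves $B$ up to a scalar.
\end{Lemma}

\begin{proof}
We first show that the action is inner. Otherwise $\mf g=\mf{sl}_n$ with $n\ge3$, and $G$ has a subgroup of index $2$. So $G\ne\mathbb Y$ and $\dim V\le4$. The vectors annihilated by $\mf g$ form a proper $G^\flat$-submodule of $V$, which must be zero. This rules out $\mf{sl}_3$ in dimension $4$. Hence $\mf g=\mf{sl}(V)$, on which conjugation is inner, a contradiction.

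We thus have a homomorphism $G\to\mathrm{PGL}_n(\CC)$. Choose matrices $T_i$ representing the images of the generators $s_i$ in \eqref{eq:presentation}. Then $T_i^{\nu_i}=c_iT_\al T_\be T_\ga$ with $c_i\in\CC^*$. Replacing each $T_i$ by $\exp(y_i)T_i$ multiplies $c_i$ by $\exp(\nu_iy_i-y_\al-y_\be-y_\ga)$. The three linear forms in these exponents have determinant $\nu_\al\nu_\be\nu_\ga(1-\sum_i1/\nu_i)\ne0$. So we can make every $c_i$ equal to $1$, and this defines $\tau$. The matrix $\tau_{-1}$ is scalar and has square $1$. For $\mf{sp}_n$, innerness means that each $\tau_g$ is a multiple of a symplectic matrix.
\end{proof}

The next identity is a case of \cite[Lemma 3.1.4]{K}. For $\mathbb Y$ it is attributed to Serre in \cite{Lus}.

\begin{Lemma}\label{lem:sum}
$\kappa(\mf g)_\al+\kappa(\mf g)_\be+\kappa(\mf g)_\ga=\dim\mf g$.
\end{Lemma}

\begin{proof}
The permutation character $\pi$ of $G$ on $\Gamma_\al\cup\Gamma_\be\cup\Gamma_\ga$ equals $2$ at every $g\ne1$. So $\pi-2$ is a multiple of the regular character, and the multiple is $1$ because there are three orbits. Pairing with the character of $\mf g$ gives $\sum_i\dim\mf g^{\langle g_i\rangle}=\dim\mf g+2\dim\mf g^G=\dim\mf g$ by Frobenius reciprocity. This is the claim.
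\end{proof}

\begin{Proposition}\label{prop:count}
The numbers $\kappa(\mf g)_i$ depend only on $\Phi$ and $i$, and are given by Table \ref{tab:kappa}. Moreover, let $S$ be a diagonal matrix in $\SL_n(\CC)$, respectively $\Sp_n(\CC)$, such that $\Ad S$ is conjugate to $g_i$ by an inner automorphism. Then there is $x\in\mf h$ with
\[
\Ad S=\Ad\exp(2\pi\mathrm i x),\qquad -1<\alpha(x)<1\quad\text{for all }\alpha\in\Phi.
\]
\end{Proposition}

\begin{table}[ht]
\centering
\caption{The numbers $\kappa(\Phi)_i=\kappa(\mf g)_i$.}\label{tab:kappa}
\medskip
$\begin{array}{cccccccc}\hline
\Phi&A_1&A_2&A_3&A_4&A_5&B_2=C_2&C_3\\\hline
\al&1&3&6&10&14&4&8\\
\be&1&3&5&8&12&3&7\\
\ga&1&2&4&6&9&3&6\\\hline
\dim\mf g&3&8&15&24&35&10&21\\\hline
\end{array}$
\end{table}

\begin{proof}
Such an $S$ exists because $g_i$ is inner of finite order, and $\kappa(\mf g)_i$ is the number of positive root vectors moved by $\Ad S$. As $S^{\nu_i}$ is scalar, $S$ has at most $\min(\nu_i,n)$ distinct entries. This is at most $5,3,2$ for $i=\al,\be,\ga$, since $n=2$ for dihedral groups.

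Let $p_i$ be the number of pairs $r<s$ with $S_{rr}\ne S_{ss}$. It is largest when the $n$ entries are spread as evenly as possible over $5$, $3$ or $2$ values, and these maxima form the column $A_{n-1}$ of the table. For $\mf{sl}_n$ we have $\kappa(\mf g)_i=p_i$.

For $\mf{sp}_n$, the list $\epsilon_r-\epsilon_s$, $r<s$, contains each short positive root twice, and each of the $n/2$ long ones $\epsilon_r-\epsilon_{r'}$ once. Let $m_i$ be the number of pairs $r<r'$ with $S_{rr}=S_{r'r'}$, that is, with $S_{rr}=\pm1$. Then
\begin{equation}\label{eq:sp}
2\kappa(\mf g)_i+m_i=p_i+n/2\le
\begin{cases}8,\ 7,\ 6&\text{if }n=4,\\ 17,\ 15,\ 12&\text{if }n=6,\end{cases}
\end{equation}
for $i=\al,\be,\ga$ respectively.

So in every case the entry of the table is an upper bound for $\kappa(\mf g)_i$. Each column adds up to $\dim\mf g$, so Lemma \ref{lem:sum} forces equality.

The entries of $S$ are roots of unity. Write $S=\exp(2\pi\mathrm ix)$ with $x$ diagonal and with entries in $(-\frac12,\frac12]$. For $\mf{sl}_n$ it remains to subtract a scalar from $x$ to make it traceless. For $\mf{sp}_n$, \eqref{eq:sp} now gives $m_i\le1$. Replacing $S$ by $-S$ beforehand if necessary, we may assume that no entry of $S$ is $-1$. Then $x_{r'r'}=-x_{rr}$, so $x\in\mf h$.
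\end{proof}

\section{The Structure of Automorphic Lie Algebras}\label{sec:structure}

We use the language of \cite[Section 5.3]{K}. Put $\Phi_0=\Phi\cup\{0\}$. A \emph{$1$-cochain} is a map $\omega:\Phi_0\to\mathbb N_0^\Omega$ such that
\[
\mathsf d\omega(\alpha,\beta)=\omega(\alpha)+\omega(\beta)-\omega(\alpha+\beta),\qquad \alpha,\beta,\alpha+\beta\in\Phi_0,
\]
also takes values in $\mathbb N_0^\Omega$. Its norm is $\|\omega\|=\sum_{\alpha\in\Phi}\omega(\alpha)$. We write $\II^{k}=\prod_i\II_i^{k_i}$ for $k\in\mathbb N_0^\Omega$.

\begin{Definition}
Let $E_\alpha$ be the root vectors of a Chevalley basis of $\mf g$, and let $\omega$ be a $1$-cochain with $\omega(0)=0$. Put $e_\alpha=\II^{\omega(\alpha)}E_\alpha$ and
\[
\mf P_{\mathsf d\omega}(\Phi)=\CC[\II]\,\mf h\oplus\bigoplus_{\alpha\in\Phi}\CC[\II]\,e_\alpha .
\]
The brackets of these generators are those of the Chevalley basis, except that $[e_\alpha,e_\beta]$ gains the factor $\II^{\mathsf d\omega(\alpha,\beta)}$. In particular they form a Cartan--Weyl normal form.
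\end{Definition}

\begin{Theorem}\label{thm:main}
Let $V$ be an irreducible $G^\flat$-module, $\mf g\subset\mf{gl}(V)$ a $G^\flat$-stable simple Lie subalgebra with root system $\Phi$, and $\Gamma$ any orbit. There are a $1$-cochain $\omega$ with $\omega(0)=0$ and an isomorphism
\[
(\mf g\otimes\cM_\Gamma)^G\cong\mf P_{\mathsf d\omega}(\Phi)
\]
of Lie algebras over $\CC[\II]$, such that for all $i\in\Omega$
\[
\omega(\alpha)_i\in\{0,1\},\qquad \mathsf d\omega(\alpha,\beta)_i\in\{0,1\},\qquad
\|\omega\|_i=\begin{cases}\kappa(\Phi)_i&\text{if }\Gamma_i\ne\Gamma,\\0&\text{if }\Gamma_i=\Gamma,\end{cases}
\]
with $\kappa(\Phi)$ as in Table \ref{tab:kappa}.\footnote{In \cite[Theorem 5.3.3]{K} the norm is printed as $\delta_{\Gamma\Gamma_i}\kappa(\Phi)_i$. As the applications in \cite[Section 5.3.2]{K} show, the factor is meant to be $0$ for $\Gamma_i=\Gamma$ and $1$ otherwise.}
\end{Theorem}

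\begin{proof}
Take $\tau$ from Lemma \ref{lem:lift} and $P=UD$ from Lemma \ref{lem:split}, in the symplectic version if $\mf g=\mf{sp}_n$. Then $\Ad U$ is an automorphism of $\mf g\otimes\cM_\Gamma$. The map $\Ad D$ is an automorphism of $\mf g\otimes\cM$. It fixes $\mf h$ and multiplies $E_\alpha$ by $f_\alpha=f_r/f_s$, where $\alpha=\epsilon_r-\epsilon_s$. In particular $f_{\alpha+\beta}=f_\alpha f_\beta$ on $\Phi_0$, with $f_0=1$.

Let $A\in\mf g\otimes\cM$. The matrix $P(g\lambda)$ is a scalar multiple of $\tau_gP(\lambda)$, so $PAP^{-1}$ is invariant exactly when $A\in\mf g\otimes\CC(\II)$. Also, $PAP^{-1}$ lies in $\mf g\otimes\cM_\Gamma$ exactly when $DAD^{-1}$ does. Therefore
\begin{equation}\label{eq:roots}
P^{-1}(\mf g\otimes\cM_\Gamma)^GP=\CC[\II]\,\mf h\oplus\bigoplus_{\alpha\in\Phi}J_\alpha E_\alpha,
\qquad J_\alpha=\{q\in\CC(\II)\mid qf_\alpha\in\cM_\Gamma\}.
\end{equation}

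To compute $J_\alpha$, let $\mu$ run through representatives of the orbits other than $\Gamma$, with $\mu_i$ representing $\Gamma_i$. By \eqref{eq:local}, the automorphism $\Ad U(\mu)^{-1}\circ g_\mu\circ\Ad U(\mu)$ of $\mf g$ is conjugation by a diagonal matrix, and it multiplies $E_\alpha$ by $\zeta_\mu^{\ord_\mu f_\alpha}$. Write it as $\Ad\exp(2\pi\mathrm ix_\mu)$, taking $x_\mu$ from Proposition \ref{prop:count} if $\nu_\mu>1$, and $x_\mu=0$ otherwise. The numbers
\[
k_\mu(\alpha)=\nu_\mu^{-1}\ord_\mu f_\alpha-\alpha(x_\mu)
\]
are then integers. They are additive in $\alpha$ and vanish for all but finitely many $\mu$. Hence
\[
E_\alpha\mapsto q_\alpha E_\alpha,\qquad q_\alpha=\prod_\mu\big(\II-\II(\mu)\big)^{k_\mu(\alpha)},
\]
defines an automorphism of $\mf g\otimes\CC(\II)$ that fixes $\mf h$. The function $f_\alpha/q_\alpha$ has order $\nu_\mu\alpha(x_\mu)$ along the orbit of $\mu$. By \eqref{eq:order}, an element $q\in\CC(\II)$ thus lies in $q_\alpha J_\alpha$ exactly when $\ord_{\II(\mu)}q\ge-\alpha(x_\mu)$ for all $\mu$. That is,
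\[
q_\alpha J_\alpha=\CC[\II]\,\II^{\omega(\alpha)},\qquad
\omega(\alpha)_i=\begin{cases}\lceil-\alpha(x_{\mu_i})\rceil&\text{if }\Gamma_i\ne\Gamma,\\0&\text{if }\Gamma_i=\Gamma.\end{cases}
\]
So this automorphism carries \eqref{eq:roots} onto $\mf P_{\mathsf d\omega}(\Phi)$.

Finally, let $\Gamma_i\ne\Gamma$ and $x=x_{\mu_i}$. For real $a,b$ we have $\lceil a\rceil+\lceil b\rceil-\lceil a+b\rceil\in\{0,1\}$, which is the claim on $\mathsf d\omega$. Since $|\alpha(x)|<1$, the value $\omega(\alpha)_i$ is $1$ if $\alpha(x)<0$ and $0$ otherwise. For the same reason $\Ad\exp(2\pi\mathrm ix)$ moves $E_\alpha$ exactly when $\alpha(x)\ne0$. There are $2\kappa(\Phi)_i$ such roots, and half of them are negative on $x$. Hence $\|\omega\|_i=\kappa(\Phi)_i$.
\end{proof}

\section*{Conclusions}

Theorem \ref{thm:main} is the structure theorem of \cite{K} with its hypothesis on the normal form removed. It therefore also proves \cite[Conjecture 5.2.5]{K} for all the Lie algebras in that theorem, for generic as well as exceptional pole orbits. The cochain has a simple meaning: it marks the roots that are negative on a logarithm of the stabiliser.

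For actions outside this setting, such as those on exceptional Lie algebras, a logarithm with $|\alpha(x)|<1$ need not exist, and Lemma \ref{lem:split} would need a replacement. We make no claim about those cases.

\begin{thebibliography}{99}

\bibitem{BS} V.~Balaji and C.~S.~Seshadri. Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface. \emph{J. Algebraic Geom.}, 24:1--49, 2015.

\bibitem{Cox} H.~S.~M.~Coxeter. The binary polyhedral groups, and other generalizations of the quaternion group. \emph{Duke Math. J.}, 7:367--379, 1940.

\bibitem{DF} C.~De~Concini and F.~Fagnani. Equivariant vector bundles over affine subsets of the projective line. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 22:341--361, 1995.

\bibitem{DKL} D.~Duffield, V.~Knibbeler and S.~Lombardo. Wild local structures of automorphic Lie algebras. arXiv:2010.14264.

\bibitem{FH} W.~Fulton and J.~Harris. \emph{Representation Theory: A First Course}. Springer, 1991.

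\bibitem{Klein} F.~Klein. \emph{Lectures on the Icosahedron and the Solution of Equations of the Fifth Degree}. Dover, 1956.

\bibitem{K} V.~Knibbeler. \emph{Invariants of Automorphic Lie Algebras}. PhD thesis, Northumbria University, 2014. arXiv:1504.03616.

\bibitem{K25} V.~Knibbeler. A uniform construction of Chevalley normal forms for automorphic Lie algebras on the Riemann sphere. arXiv:2503.17801.

\bibitem{KLS14} V.~Knibbeler, S.~Lombardo and J.~A.~Sanders. Automorphic Lie algebras with dihedral symmetry. \emph{J. Phys. A}, 47:365201, 2014.

\bibitem{KLS17} V.~Knibbeler, S.~Lombardo and J.~A.~Sanders. Higher-dimensional automorphic Lie algebras. \emph{Found. Comput. Math.}, 17:987--1035, 2017. arXiv:1504.06777.

\bibitem{KLSh} V.~Knibbeler, S.~Lombardo and J.~A.~Sanders. Hereditary automorphic Lie algebras. arXiv:1511.06327.

\bibitem{KLSc} V.~Knibbeler, S.~Lombardo and J.~A.~Sanders. Automorphic Lie algebras and cohomology of root systems. arXiv:1512.07020.

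\bibitem{LM} S.~Lombardo and A.~V.~Mikhailov. Reduction groups and automorphic Lie algebras. \emph{Comm. Math. Phys.}, 258:179--202, 2005.

\bibitem{Lus} G.~Lusztig. Homomorphisms of the alternating group $\mathcal A_5$ into reductive groups. \emph{J. Algebra}, 260:298--322, 2003.

\bibitem{Spr} T.~A.~Springer. Poincar\'e series of binary polyhedral groups and McKay's correspondence. \emph{Math. Ann.}, 278:99--116, 1987.

\end{thebibliography}

\end{document}
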